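\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\fac}{\operatorname{Fac}}
\newcommand{\Rad}{\operatorname{rad}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
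\newcommand{\tsilt}{\operatorname{\mathsf{2silt}}}
\newcommand{\sttilt}{\operatorname{\mathsf{s\tau\text{-}tilt}}}
\newcommand{\tilt}{\operatorname{\mathsf{tilt}}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\Tor}{\mathsf{T}}

\begin{document}
\title[Sharing a support $\tau$-tilting poset is undecidable]
{Sharing the support $\tau$-tilting poset with a given algebra is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aihara and Kase characterized the algebras whose support $\tau$-tilting poset is that of a tree quiver algebra, and similar characterizations were later found for several other classes.
We show that no effective characterization exists in general.
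In characteristic zero, there is an algebra $\Gamma$ with 30 simple modules such that no algorithm decides whether a given algebra has the same support $\tau$-tilting poset as $\Gamma$.
The proof attaches to each nonzero polynomial a finite dimensional algebra whose poset records the zeros of the polynomial in non-negative integers.
The corresponding problem for posets of tilting modules is undecidable as well.
\end{abstract}

\maketitle

\section*{Introduction}

The tilting modules over a finite dimensional algebra form a poset, and Happel and Unger discovered that this poset remembers much of the algebra: a path algebra without multiple arrows can be recovered from it \cite{HU}.
Outside the hereditary case there may be too few tilting modules for such a result.
The support $\tau$-tilting modules of Adachi, Iyama and Reiten \cite{AIR} form a larger poset $\sttilt\Lambda$, in which mutation is always possible.
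It determines the quiver of $\Lambda$ up to loops and multiple arrows \cite{K2}, although it does not change when central elements of the radical are factored out \cite{EJR}.
The reconstruction problem therefore takes the following form.

\begin{question*}
Given an algebra $\Gamma$, which algebras $\Lambda$ satisfy $\sttilt\Lambda\simeq\sttilt\Gamma$?
\end{question*}

Aihara and Kase answered this when $\Gamma$ is the path algebra of a tree \cite{AK}.
The quiver of $\Lambda$ has to be that tree with loops added, the paths of the tree have to be nonzero in $\Lambda$, and $e_x\Lambda\omega=\omega\Lambda e_y$ has to hold for each arrow $\omega:x\to y$ of the tree.
Kase obtained answers of the same shape for preprojective algebras of type $A$ \cite{K1}, Nakayama algebras and generalized Brauer tree algebras \cite{K2}, and remarked that the general case appears to be difficult.
See \cite{HLZ} for recent work on centralizer algebras of matrices.
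The characterizations in \cite{AK,K1,K2} are finite lists of conditions which can be checked on the quiver and relations.

We prove that for a suitable $\Gamma$ there is no answer of this kind, nor any other effective one.

\begin{maintheorem*}[Corollaries \ref{undecidable} and \ref{tilting}]
Let $k$ be an algebraically closed field of characteristic zero.
\begin{itemize}
\item There is a finite dimensional $k$-algebra $\Gamma$, with $30$ simple modules and $\Rad^4\Gamma=0$, for which no algorithm solves the following problem: given $\Lambda$ by a quiver and admissible relations with integer coefficients, decide whether $\sttilt\Lambda\simeq\sttilt\Gamma$.
\item This remains true on a family of algebras $\Lambda$ which have the same quiver and dimension as $\Gamma$, and which differ from one another in a single relation.
\item The analogous problem for posets of tilting modules is undecidable for a fixed algebra with $60$ simple modules.
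\end{itemize}
\end{maintheorem*}

Isomorphisms are those of abstract posets.
To a nonzero polynomial $f$ in $s$ variables we attach an algebra $\Lambda_f$, and we show (Theorem \ref{diophantine}) that
\[\sttilt\Lambda_f\simeq\sttilt\Gamma\iff f\text{ has no zero in }\N^s,\]
where $\Gamma$ depends only on $s$ and a bound for the degree.
The Main Theorem then follows from the negative solution of Hilbert's tenth problem \cite{Ma,Jo}.
These algebras are close to those of \cite{AK}.
Their quiver is a tree with some arrows doubled and loops added, and $e_x\Lambda_f\omega=\omega\Lambda_f e_y$ holds for all but two of the arrows which are not loops.

We never compute the posets.
In Section 2 we compare two split-by-nilpotent extensions of one gentle algebra by showing that the same linear algebra governs their presilting complexes.
In Section 3 we show that each zero of $f$ appears in the poset as a missing join.

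The encoding of polynomials by products of powers of matrices is a known device, see \cite{BHHKP}.
The classical undecidability theorems of representation theory concern the theory of all modules over certain wild algebras \cite[Chapter 17]{P}.
They do not imply our result: for a wild tree, the Question has the effective answer recalled above.

\subsection*{Notation}
Algebras are basic and finite dimensional over an algebraically closed field $k$.
The characteristic is arbitrary until Theorem \ref{diophantine}.
We put $\N=\{0,1,2,\dots\}$.
\begin{enumerate}[(1)]
\item Paths are composed from left to right, and modules are finitely generated right modules.
For a vertex $x$, we write $e_x$, $P_x$ and $S_x$ for the corresponding idempotent, projective module and simple module.
\item $|M|$ is the number of non-isomorphic indecomposable summands of $M$, and $\fac M$ consists of the factor modules of finite sums of copies of $M$.
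The smallest torsion class containing a set $\B$ of modules is denoted by $\Tor(\B)$.
\item An integer vector $\theta=(\theta_x)$ indexed by the vertices is regarded as the linear form $\theta(M)=\sum_x\theta_x\dim Me_x$.
\end{enumerate}

\section{Preliminary}

We collect the facts on $\tau$-tilting theory to be used, and explain how some of this structure can be read from the poset.

\subsection{Support $\tau$-tilting modules and silting complexes}

A $\Lambda$-module $M$ is \emph{$\tau$-rigid} if $\Hom_\Lambda(M,\tau M)=0$.
It is \emph{support $\tau$-tilting} if, in addition, $|M|$ is the number of vertices in its support.
The basic ones form the poset $\sttilt\Lambda$, ordered by inclusion of the classes $\fac M$.

By a \emph{two-term complex} we mean a map $X=[X^{-1}\xrightarrow{d_X}X^0]$ of projective modules.
Homomorphism spaces of complexes are taken in $\Kb(\proj\Lambda)$.
We call $X$ \emph{presilting} if $\Hom(X,X[1])=0$, and \emph{silting} if moreover $|X|=|\Lambda|$.
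The basic two-term silting complexes form the poset $\tsilt\Lambda$, where $X\geq Y$ means $\Hom(X,Y[1])=0$.
The \emph{g-vector} $g^X$ is defined by $[X^0]-[X^{-1}]=\sum_x g^X_x[P_x]$.
For a module $M$, put
\[\E(X,M):=\Cok\bigl(\Hom_\Lambda(X^0,M)\to\Hom_\Lambda(X^{-1},M)\bigr).\]
This functor is right exact in $M$.
We have $\Hom(X,Y[1])=\E(X,H^0Y)$ and
\begin{equation}\label{euler}
g^X(M)=\dim\Hom_\Lambda(H^0X,M)-\dim\E(X,M).
\end{equation}

\begin{theorem}\cite[Sections 2, 3 and 5]{AIR}\label{air}
\begin{enumerate}[(1)]
\item The maps $X\mapsto H^0X$ and $M\mapsto\fac M$ identify $\tsilt\Lambda$, $\sttilt\Lambda$ and the poset of functorially finite torsion classes.
\item If $X$ is two-term presilting, then $H^0X$ is $\tau$-rigid, $X$ is a summand of a two-term silting complex, and $g^X$ determines $X$ up to isomorphism.
\item Let $X\in\tsilt\Lambda$.
The g-vectors of its indecomposable summands form a $\Z$-basis.
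Each of these summands can be exchanged in exactly one way, and the resulting \emph{mutation} is comparable with $X$.
\end{enumerate}
\end{theorem}

We use the identifications in (1) freely.

\begin{theorem}\cite[Theorem 3.1]{DIJ}\label{dij}
Let $\T\in\sttilt\Lambda$ and let $\U$ be any torsion class.
If $\T\supsetneq\U$, then some mutation $\T'$ of $\T$ satisfies $\T\supsetneq\T'\supseteq\U$.
The same holds with all inclusions reversed.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.10]{AIR}, \cite{Ja}, \cite[Theorem 4.12]{DIRRT}}]\label{jasso}
Let $Z$ be a two-term presilting complex.
\begin{enumerate}[(1)]
\item $\T_Z:=\{M\mid\E(Z,M)=0\}$ is the largest element of $\sttilt\Lambda$ whose silting complex $X$ satisfies $Z\in\add X$.
\item $\W_Z:=\{M\in\T_Z\mid\Hom_\Lambda(H^0Z,M)=0\}$ is closed under kernels, cokernels and extensions, and has exactly $|\Lambda|-|Z|$ simple objects.
\end{enumerate}
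\end{theorem}

\begin{lemma}\label{gdata}
Suppose that the two-term presilting complexes of $\Lambda$ and of $\Lambda'$ have the same set of g-vectors, and that the condition $\Hom(X,Y[1])=0$ defines the same relation on this set.
Then $\sttilt\Lambda\simeq\sttilt\Lambda'$.
\end{lemma}
\begin{proof}
Call two g-vectors compatible if they are related in both directions.
By Theorem \ref{air}(2), the indecomposable presilting complexes correspond to the nonzero g-vectors which are not sums of two nonzero compatible ones.
The elements of $\tsilt\Lambda$ are the sets of $|\Lambda|$ pairwise compatible indecomposables, and their order is given by the relation.
\end{proof}

\subsection{Joins}

A nonzero module $B$ is \emph{$\theta$-stable} if $\theta(B)=0$ and $\theta(B')<0$ for all submodules $0\neq B'\subsetneq B$.
A nonzero map between $\theta$-stable modules is an isomorphism.
Part (2) below is a variant of known results on semibricks and stability \cite{As,BST,Y}.

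\begin{lemma}\label{join}
\begin{enumerate}[(1)]
\item A subset of $\sttilt\Lambda$ has a join if and only if the torsion class generated by its members is functorially finite.
\item Let $\theta$ be a primitive integer vector, and let $\B$ consist of $|\Lambda|-1$ non-isomorphic $\theta$-stable modules, not all simple.
Assume that every linear form vanishing on $\B$ is a multiple of $\theta$.
Then $\Tor(\B)$ is functorially finite if and only if $\theta$ is the g-vector of a two-term presilting complex.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ``if'' part is clear.
If a join properly contained the generated torsion class, then Theorem \ref{dij} would give a smaller upper bound.

(2) Suppose that $\T:=\Tor(\B)$ is functorially finite, and let $X$ be its silting complex.
Every nonzero map from a module in $\T$ to some $B\in\B$ is surjective.
Indeed, its image receives a nonzero map from a member of $\B$, and the composite into $B$ is an isomorphism.

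For $B\in\B$, apply Theorem \ref{dij} to the torsion class $\{M\in\T\mid\Hom_\Lambda(M,B)=0\}$.
We get a mutation $\T_B\subsetneq\T$ containing $\B\setminus\{B\}$.
It cannot contain $B$, so $\Hom_\Lambda(\T_B,B)=0$.
The $|\Lambda|-1$ mutations $\T_B$ are distinct, and one indecomposable summand $Z$ of $X$ is exchanged by none of them.
For every $B\in\B$, we have $\Hom_\Lambda(H^0Z,B)=0$ since $H^0Z\in\T_B$, and $\E(Z,B)=0$ since $B\in\fac H^0X$.
Thus $g^Z$ vanishes on $\B$, and $g^Z=\pm\theta$ by Theorem \ref{air}(3).
A non-simple member of $\B$ has a factor module $M$ with $\theta(M)>0$.
As $\E(Z,M)=0$, we have $g^Z(M)\geq0$.
Hence $g^Z=\theta$.

Conversely, let $Z$ be presilting with $g^Z=\theta$.
By (\ref{euler}), every nonzero factor module $M$ of $H^0Z$ has $\theta(M)>0$.
Therefore $\Hom_\Lambda(H^0Z,B)=0$ for $B\in\B$, and then $\E(Z,B)=0$ by (\ref{euler}).
So $\B\subseteq\W_Z$.
The members of $\B$ are simple in $\W_Z$, because $\theta$ vanishes on $\W_Z$.
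By Theorem \ref{jasso}(2), we have $|Z|=1$, and $\B$ is the set of all simple objects of $\W_Z$.

Assume $\Tor(\B)\neq\T_Z$, and take a mutation $\T'$ with $\T_Z\supsetneq\T'\supseteq\Tor(\B)\supseteq\W_Z$.
Each module in $\T_Z$ has a submodule in $\fac H^0Z$ with factor module in $\W_Z$.
Hence $H^0Z\notin\T'$, and $\T'$ is the mutation at $Z$.
The other mutations are smaller than $\T_Z$ by Theorem \ref{jasso}(1).
Now Theorem \ref{dij} forces $\T_Z=\mod\Lambda$, so $\theta$ has no negative entry.
This is impossible, since there is a non-simple $\theta$-stable module.
Thus $\Tor(\B)=\T_Z$ is functorially finite.
\end{proof}

For a set $V$ of vertices, let $\Lambda_V$ be the factor algebra of $\Lambda$ by the idempotents $e_y$ with $y\notin V$.
For $x\in V$, we have the following elements of $\sttilt\Lambda$:
\[\Se_V:=\mod\Lambda_V,\qquad \T_{x,V}:=\fac(e_x\Lambda_V).\]
The next lemma is essentially contained in \cite{K2}.

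\begin{lemma}\label{visible}
A poset isomorphism $\rho:\sttilt\Lambda\to\sttilt\Lambda'$ induces a bijection $x\mapsto x'$ of vertices such that $\rho(\Se_V)=\Se_{V'}$ and $\rho(\T_{x,V})=\T_{x',V'}$.
For $x\neq y$, there is an arrow $x\to y$ if and only if there is an arrow $x'\to y'$.
\end{lemma}
\begin{proof}
The atoms are the $\Se_{\{x\}}$, which gives the bijection.
The class $\Se_V$ is the join of the atoms $\Se_{\{x\}}$ with $x\in V$.
The class $\T_{x,V}$ consists of the modules in $\Se_V$ whose top lies in $\add S_x$.
So it is the largest element below $\Se_V$ which contains no atom other than $\Se_{\{x\}}$.
Finally, an arrow $x\to y$ exists exactly when $\T_{x,\{x,y\}}\neq\Se_{\{x\}}$.
\end{proof}

\section{Trivial extensions and two-term silting complexes}

In \cite{AK}, a split-by-nilpotent extension of an algebra $A$ is compared with $A$ itself.
Here we compare two such extensions with each other.

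Let $A$ be an algebra and $C$ an $A$-bimodule, and let $\Lambda=A\ltimes C$, so that $C^2=0$.
For projective $A$-modules $P$ and $P'$ we have
\[\Hom_\Lambda(P\otimes_A\Lambda,P'\otimes_A\Lambda)=\Hom_A(P,P')\oplus\Hom_A(P,P'\otimes_AC),\]
with composition $(f,c)(f',c')=(ff',(f\otimes C)c'+cf')$.
Thus a two-term complex of $\Lambda$ is a pair $(X,\xi)$, where $X$ is a two-term complex of $A$ and $\xi:X^{-1}\to X^0\otimes_AC$.
Its differential is $(d_X,\xi)$ and its g-vector is $g^X$.

We write $\zeta\mapsto[\zeta]$ for the natural surjection
\[\Hom_A(X^{-1},Y^0\otimes_AC)\to\E(X,H^0Y\otimes_AC).\]
Its kernel consists of the maps $c^0d_X-(d_Y\otimes C)c^{-1}$, where $c^i:X^i\to Y^i\otimes_AC$.

\begin{lemma}\label{criterion}
\begin{enumerate}[(1)]
\item $\Hom((X,\xi),(Y,\eta)[1])=0$ if and only if $\Hom(X,Y[1])=0$ and every element of $\E(X,H^0Y\otimes_AC)$ has the form $[(f^0\otimes C)\xi-\eta f^{-1}]$ for a chain map $f:X\to Y$.
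This class depends only on the homotopy class of $f$.
\item If $[\xi]=[\xi']$, then $(X,\xi)\simeq(X,\xi')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The space in question is the cokernel of the map which sends $(f^0,f^{-1},c^0,c^{-1})$ to
\[\bigl(f^0d_X-d_Yf^{-1},\ (f^0\otimes C)\xi-\eta f^{-1}+c^0d_X-(d_Y\otimes C)c^{-1}\bigr).\]
This map is onto exactly when its first component is onto and its second component is onto on the kernel of the first.
If $f^0=d_Yh$ and $f^{-1}=hd_X$, then $(f^0\otimes C)\xi-\eta f^{-1}$ lies in the kernel described above.

(2) If $\xi'-\xi=c^0d_X-(d_X\otimes C)c^{-1}$, then the maps $(1,c^i)$ form an isomorphism $(X,\xi)\to(X,\xi')$.
\end{proof}

From now on we fix $s\geq1$ and let $Q$ be the quiver
\[\xymatrix@C=0.55cm{
& c_0 \ar[dl]_{\lambda}\ar[dr]^{\gamma_1} && c_1 \ar[dl]^{\delta_1}\ar[dr]^{\gamma_2} && \cdots && c_s \ar[dl]^{\delta_s}\ar[dr]^{\mu} & \\
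u && a_1 \ar@<-3pt>[d]_{\alpha_1}\ar@<3pt>[d]^{\beta_1} && a_2 \ar@<-3pt>[d]_{\alpha_2}\ar@<3pt>[d]^{\beta_2} & \cdots & a_s \ar@<-3pt>[d]_{\alpha_s}\ar@<3pt>[d]^{\beta_s} && v \\
&& b_1 && b_2 && b_s &&
}\]
with $3s+3$ vertices, where $\gamma_i:c_{i-1}\to a_i$ and $\delta_i:c_i\to a_i$.
We take the gentle algebra
\[A:=kQ/(\gamma_i\beta_i,\ \delta_i\alpha_i\mid1\leq i\leq s).\]
By \cite{BR}, every indecomposable $A$-module is a string module or a band module, and band modules satisfy $\tau M\simeq M$.
Hence $\tau$-rigid modules are sums of string modules.

For $n\in\N^s$, let $M_n$ be the module of the string
\[w_n:=\gamma_1(\alpha_1\beta_1^{-1})^{n_1}\delta_1^{-1}\cdots\gamma_s(\alpha_s\beta_s^{-1})^{n_s}\delta_s^{-1}\]
from $c_0$ to $c_s$.
A string arriving at $a_i$ along $\gamma_i$ or $\beta_i^{-1}$ can continue only along $\alpha_i$ or $\delta_i^{-1}$.
One arriving along $\delta_i$ or $\alpha_i^{-1}$ can continue only along $\beta_i$ or $\gamma_i^{-1}$.
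At the other vertices there is at most one continuation.
So, up to inversion, every string is a substring of some $\lambda^{-1}w_n\mu$.

\begin{definition}
A \emph{twist} is a finite dimensional representation $L$ of the quiver $Q$, without relations, of the following form.
\begin{itemize}
\item $L_x$ is the same vector space $U$ for all $x\neq u,v$.
\item $\alpha_i$ acts by an automorphism $\sigma_i$ of $U$, and $\beta_i,\gamma_i,\delta_i$ act as the identity.
\item $\lambda$ and $\mu$ act by surjections $\pi:U\to L_u$ and $\pi':U\to L_v$.
\end{itemize}
Its \emph{type} is $(\dim L_u,\dim L_v)$.
For $n\in\N^s$, put $\sigma^n:=\sigma_s^{n_s}\cdots\sigma_1^{n_1}$ and
\[\Phi_n:U\to L_u\oplus L_v,\qquad z\mapsto(\pi z,\pi'\sigma^nz).\]
The \emph{degeneracy set} of $L$ is $Z(L):=\{n\in\N^s\mid\Phi_n\text{ is not surjective}\}$.
\end{definition}

For an $A$-module $M$, let $M\odot L$ be the representation with spaces $Me_x\otimes_kL_x$, on which the arrows act diagonally.
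It is an $A$-module, since the relations of $A$ are monomial.
The bimodule $A\odot L$ is the sum of the spaces $p\otimes L_{t(p)}$, where $p$ runs through the nonzero paths and $t(p)$ is the target of $p$.
Let $C$ be the sub-bimodule obtained by omitting $p=e_u,e_v$, and define
\[\Lambda_L:=A\ltimes C.\]

Explicitly, $\Lambda_L$ arises from $A$ by adding loops $\varepsilon_x(z)=e_x\otimes z$ at the vertices $x\neq u,v$, which depend linearly on $z\in U$.
The new relations are
\begin{equation}\label{relations}
\begin{gathered}
\varepsilon_x(z)\varepsilon_x(z')=0,\qquad \varepsilon_{a_i}(z)\alpha_i=\alpha_i\varepsilon_{b_i}(\sigma_iz),\\
\varepsilon_x(z)\omega=\omega\varepsilon_y(z)\quad\text{for }(\omega:x\to y)\in\{\beta_i,\gamma_i,\delta_i\},\\
\varepsilon_{c_0}(z)\lambda=0\quad(z\in\Ker\pi),\qquad\varepsilon_{c_s}(z)\mu=0\quad(z\in\Ker\pi').
\end{gathered}
\end{equation}
They suffice because they allow us to move every loop to the start of a path.
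Since $Q$ has no path of length three, $\Rad^4\Lambda_L=0$.

We describe the functor $-\otimes_AC$.
For an $A$-module $M$, let $M^+$ be obtained by replacing the spaces at $u$ and $v$ by $Me_{c_0}$ and $Me_{c_s}$, with $\lambda$ and $\mu$ acting as identities.
As a left module, $Ce_x$ is $Ae_x\otimes U$ for $x\neq u,v$.
Since $c_0$ and $c_s$ are sources, we also have $Ce_u\simeq Ae_{c_0}\otimes L_u$ and $Ce_v\simeq Ae_{c_s}\otimes L_v$.
Therefore
\[M\otimes_AC=M^+\odot L.\]
Put $\overline M:=M/(Me_u\oplus Me_v)$, $M^u:=M^+/M^+e_v$ and $M^v:=M^+/M^+e_u$.
The sub-bimodule
\[D:=(\lambda\otimes L_u)\oplus(\mu\otimes L_v)\subseteq C\]
depends only on the spaces $L_u$ and $L_v$.
The module $M\otimes_AD$ is the part of $M\otimes_AC$ at $u$ and $v$, so there is an exact sequence
\begin{equation}\label{ses}
0\to M\otimes_AD\to M\otimes_AC\to\overline M\odot L\to0.
\end{equation}

\begin{lemma}\label{untwist}
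Let $M$ be a string module.
\begin{enumerate}[(1)]
\item There are $n\in\N^s$ and an isomorphism $\overline M\otimes_kU\to\overline M\odot L$ which is the identity at $c_0$ and $1\otimes\sigma^n$ at $c_s$.
For $M=M_n$ one can take the given $n$.
\item If $Z(L)=\emptyset$, then there are a vector space $U_0$ and an isomorphism
\[M\otimes_AC\simeq(M^u\otimes_kL_u)\oplus(M^v\otimes_kL_v)\oplus(\overline M\otimes_kU_0)\]
which is the identity at $u$ and $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The module $\overline M$ is zero or a string module.
Going along the string, choose an automorphism $h_m$ of $U$ for each basis vector $m$, in such a way that $h_{m\omega}=L(\omega)h_m$ whenever $\omega$ is an arrow with $m\omega\neq0$.
One of the $h_m$ can be prescribed freely, and $m\otimes z\mapsto m\otimes h_mz$ is an isomorphism.

The string visits each of $c_0$ and $c_s$ at most once.
If it visits both, then $\overline M=M_n$ for some $n$, and the choice $h_m=1$ at $c_0$ gives $h_m=\sigma^n$ at $c_s$.
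Otherwise, take $n=0$ and prescribe $h_m=1$ at whichever of the two vertices is visited, if any.

(2) By (1), we may identify $M\otimes_AC$ away from $u$ and $v$ with $\overline M\otimes U$.
Then $\lambda$ and $\mu$ act by $1\otimes\pi$ and $1\otimes\pi'\sigma^n$.
Since $\Phi_n$ is surjective, there is a decomposition $U\simeq L_u\oplus L_v\oplus U_0$ whose first two projections are $\pi$ and $\pi'\sigma^n$.
It splits the module as claimed.
\end{proof}

These isomorphisms need not be natural in $M$.
We use them only to compute the kernel of a natural map.
For two-term complexes $X$ and $Y$ of $A$, put
\[N(X,Y):=\Hom_A(X^{-1},Y^0\otimes_AD),\]
and let $\kappa_L:N(X,Y)\to\E(X,H^0Y\otimes_AC)$ be the restriction of $\zeta\mapsto[\zeta]$.

\begin{proposition}\label{kernel}
Let $X$ and $Y$ be two-term presilting complexes of $A$ with $\Hom(X,Y[1])=0$.
Then $\kappa_L$ is surjective.
For fixed $L_u$ and $L_v$, the subspace $\Ker\kappa_L$ of $N(X,Y)$ is the same for all twists with $Z(L)=\emptyset$.
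\end{proposition}
\begin{proof}
Put $M:=H^0Y$.
The map $\kappa_L$ is the composite
\[N(X,Y)\twoheadrightarrow\E(X,M\otimes_AD)\xrightarrow{\ j\ }\E(X,M\otimes_AC),\]
in which the first map depends only on $L_u$ and $L_v$.
As $M$ is $\tau$-rigid, it is a sum of string modules, and $j$ decomposes accordingly.
So it suffices to study $j$ for a string module $M$ with $\E(X,M)=0$.

Then $\E(X,\overline M)=0$, and $\E(X,\overline M\odot L)=0$ by Lemma \ref{untwist}(1).
Hence $j$ is surjective by (\ref{ses}).
If $Z(L)=\emptyset$, then Lemma \ref{untwist}(2) shows that $\Ker j$ is the kernel of the map obtained by applying $\E(X,-)$ to the inclusion
\[M\otimes_AD\subseteq(M^u\otimes_kL_u)\oplus(M^v\otimes_kL_v).\]
This inclusion depends only on $M$, $L_u$ and $L_v$.
\end{proof}

We arrive at the main result of this section.

\begin{theorem}\label{same}
Let $L$ and $L'$ be twists of the same type with $Z(L)=Z(L')=\emptyset$.
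Then the two-term presilting complexes of $\Lambda_L$ and $\Lambda_{L'}$ have the same g-vectors, and $\sttilt\Lambda_L\simeq\sttilt\Lambda_{L'}$.
\end{theorem}
\begin{proof}
Identify $L_u=L'_u$ and $L_v=L'_v$.
Let $\mathcal P$ be the class of pairs $(X,\xi)$, where $X$ is a two-term presilting complex of $A$ and $\xi\in N(X,X)$.
Such a pair defines a complex of each of the two algebras, with the same g-vector.

If $(X,\xi)$ is any presilting complex of $\Lambda_L$, then $X$ is presilting by Lemma \ref{criterion}(1).
By the surjectivity of $\kappa_L$ and Lemma \ref{criterion}(2), $(X,\xi)$ is isomorphic to a member of $\mathcal P$.
The same holds for $\Lambda_{L'}$.

Let $(X,\xi),(Y,\eta)\in\mathcal P$.
By Lemma \ref{criterion}(1) and Proposition \ref{kernel}, the space $\Hom((X,\xi),(Y,\eta)[1])$ vanishes over $\Lambda_L$ if and only if $\Hom(X,Y[1])=0$ and
\[N(X,Y)=\Ker\kappa_L+\{(f^0\otimes D)\xi-\eta f^{-1}\mid f:X\to Y\text{ is a chain map}\}.\]
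By Proposition \ref{kernel} again, this condition does not change if $L$ is replaced by $L'$.
In particular, the same members of $\mathcal P$ are presilting over both algebras.
Now apply Lemma \ref{gdata}.
\end{proof}

\section{Main results}

We first show that the abstract poset $\sttilt\Lambda_L$ determines $Z(L)$, up to the symmetry of $Q$.

For $n\in\N^s$, define $\theta_n\in\Z^{Q_0}$ by the following table.
\[\begin{array}{c|cccc}
x&c_i&a_i&b_i&u,\ v\\ \hline
(\theta_n)_x&1&n_i-1&-n_i&-1
\end{array}\]

\begin{proposition}\label{gvec}
The vector $\theta_n$ is the g-vector of a two-term presilting complex of $\Lambda_L$ if and only if $n\notin Z(L)$.
\end{proposition}
\begin{proof}
Put $M:=M_n$.
The projective cover of $M$ and its kernel are
\[X^0=\bigoplus_{i=0}^sP_{c_i}\oplus\bigoplus_{n_i\geq1}P_{a_i}^{\,n_i-1},\qquad
X^{-1}=P_u\oplus P_v\oplus\bigoplus_{n_i\geq1}P_{b_i}^{\,n_i}\oplus\bigoplus_{n_i=0}P_{a_i}.\]
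Here $P_u$, $P_v$ and $P_{b_i}$ are simple, and for $n_i=0$ the summand $P_{a_i}$ is generated by $\gamma_i-\delta_i$.
Thus $M$ has a projective resolution $X$ with $g^X=\theta_n$.

The restriction of $M$ to $a_i\rightrightarrows b_i$ is the indecomposable preinjective Kronecker module of dimension vector $(n_i+1,n_i)$, whose endomorphisms are scalars.
The spaces at the $c_i$ are one dimensional, and all $\gamma_i$ and $\delta_i$ act by nonzero maps.
Hence $\End(X)=\End_A(M)=k$.
Since
\[\theta_n(M)=(s+1)+\sum_{i=1}^s\bigl((n_i-1)(n_i+1)-n_i^2\bigr)=1,\]
formula (\ref{euler}) shows that $X$ is presilting.

If $(X',\xi)$ is presilting with g-vector $\theta_n$, then $X'$ is presilting, so it is homotopy equivalent to $X$ by Theorem \ref{air}(2).
Every chain map $f:X'\to X'$ is then homotopic to a scalar, whence $[(f^0\otimes C)\xi-\xi f^{-1}]=0$.
By Lemma \ref{criterion}(1), a presilting complex with g-vector $\theta_n$ therefore exists if and only if $\E(X,M\otimes_AC)=0$.

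We compute this space.
By Lemma \ref{untwist}(1), we have $\Hom_A(M,M\odot L)\simeq U$.
As $M$ vanishes at $u$ and $v$, a map $M\to M\otimes_AC$ is the same as a map $M\to M\odot L$ whose images at $c_0$ and $c_s$ are annihilated by $1\otimes\pi$ and $1\otimes\pi'$, respectively.
Thus $\Hom_A(M,M\otimes_AC)\simeq\Ker\Phi_n$.
On the other hand, (\ref{ses}) gives
\[\theta_n(M\otimes_AC)=\dim U-\dim L_u-\dim L_v.\]
By (\ref{euler}), we obtain $\dim\E(X,M\otimes_AC)=\dim\Cok\Phi_n$.
\end{proof}

A poset isomorphism need not preserve g-vectors, so we translate this proposition into a statement about joins.

We regard $A$-modules as $\Lambda_L$-modules, and write $M(w)$ for the module of a string $w$.
For $m\geq1$, let $I_{i,m}$ be the indecomposable preinjective Kronecker module on $a_i\rightrightarrows b_i$ of dimension vector $(m,m-1)$.
Let $\B_n$ consist of $M(\lambda)$, $M(\mu)$ and, for each $1\leq i\leq s$, the three modules
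\[\begin{cases}
\ M(\gamma_i\alpha_i),\ M(\delta_i\beta_i),\ I_{i,n_i}&\text{if }n_i\geq1;\\
\ M(\gamma_i),\ M(\delta_i),\ S_{b_i}&\text{if }n_i=0.
\end{cases}\]

\begin{lemma}\label{locate}
The following hold over $\Lambda=\Lambda_L$.
\begin{enumerate}[(1)]
\item Let $B\in\B_n$ be different from the $I_{i,n_i}$, with support $V$ and top $S_x$.
Then $\Tor(B)=\T_{x,V}$.
\item $\Tor(I_{i,m})$ belongs to $\sttilt\Lambda$.
It is the unique element of the interval $[\Se_{\{a_i\}},\Se_{\{a_i,b_i\}}]$ which has exactly $m$ elements of $\sttilt\Lambda$ strictly below it.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In each case $B=e_xA_V$.
The kernel of $e_x\Lambda_V\to B$ is an $A_V$-module generated by the loops at $x$, so it lies in $\fac B$.
Thus $B$ and $e_x\Lambda_V$ generate the same torsion class.

(2) For $V=\{a_i,b_i\}$ we have $\Lambda_V=H\ltimes(H\odot L)$, where $H$ is the Kronecker algebra.
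The elements of $\sttilt\Lambda$ below $\Se_V$ form $\sttilt\Lambda_V$.
Every $\tau$-rigid $H$-module $M$ is a sum of string modules, so $M\odot L\simeq M\otimes_kU$ by Lemma \ref{untwist}(1).
Hence, for presilting complexes $X$ and $Y$ of $H$, the equality $\Hom(X,Y[1])=0$ implies $\E(X,H^0Y\odot L)=0$.

By Lemmas \ref{criterion} and \ref{gdata}, the map $X\mapsto(X,0)$ gives an isomorphism $\sttilt H\to\sttilt\Lambda_V$.
It sends $\fac M$ to $\Tor(M)$, where $M=H^0X$, because $H^0(X,0)$ is an extension of $M$ by $M\otimes_kU$.
The poset $\sttilt H$ consists of $0$, $\add S_{b_i}$, the chain
\[\add S_{a_i}=\fac I_{i,1}\subsetneq\fac I_{i,2}\subsetneq\cdots,\]
and elements lying above this whole chain.
The assertion follows.
\end{proof}

\begin{proposition}\label{joinzero}
The subset $F_n:=\{\Tor(B)\mid B\in\B_n\}$ of $\sttilt\Lambda_L$ has a join if and only if $n\notin Z(L)$.
\end{proposition}
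\begin{proof}
By Lemma \ref{join} and Proposition \ref{gvec}, we only have to check that $\theta_n$ and $\B_n$ satisfy the assumptions of Lemma \ref{join}(2).
The vector $\theta_n$ is primitive and vanishes on $\B_n$.
The set $\B_n$ has $3s+2=|\Lambda_L|-1$ elements, and $M(\lambda)$ is not simple.

We check stability.
On the proper nonzero submodules of the modules in Lemma \ref{locate}(1), the form $\theta_n$ takes the values $-1$ and $-n_i$ with $n_i\geq1$.
A nonzero map between indecomposable preinjective Kronecker modules is surjective.
So a proper nonzero submodule of $I_{i,n_i}$ has no preinjective summand, and its dimension vector $(p,q)$ satisfies $p\leq q$.
Hence $(n_i-1)p-n_iq\leq-q<0$.

Finally, let $\theta$ vanish on $\B_n$.
Comparing the first two modules in each triple, we see that $t:=\theta_{c_i}$ does not depend on $i$.
The modules $M(\lambda)$ and $M(\mu)$ give $\theta_u=\theta_v=-t$.
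For all $n_i\geq0$ we also have
\[\theta_{a_i}+\theta_{b_i}=-t,\qquad n_i\theta_{a_i}+(n_i-1)\theta_{b_i}=0.\]
Thus $\theta=t\theta_n$.
\end{proof}

Put $n^*:=(n_s,\dots,n_1)$.

\begin{theorem}\label{recover}
Let $L$ and $L'$ be twists.
If $\sttilt\Lambda_L\simeq\sttilt\Lambda_{L'}$, then $Z(L')=Z(L)$ or $Z(L')=Z(L)^*$.
\end{theorem}
\begin{proof}
Let $\rho$ be a poset isomorphism.
By Lemma \ref{visible}, it induces an automorphism of the directed graph obtained from $Q$ by merging parallel arrows.
This automorphism preserves the set of vertices which are not sinks.
These form the line $c_0,a_1,c_1,\dots,a_s,c_s$, and each sink is determined by its neighbor.
So the automorphism is the identity or the reflection of $Q$.

By Lemmas \ref{visible} and \ref{locate}, we have $\rho(F_n)=F_n$ for all $n$ in the first case, and $\rho(F_n)=F_{n^*}$ for all $n$ in the second.
Since $\rho$ preserves the existence of joins, Proposition \ref{joinzero} completes the proof.
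\end{proof}

In the rest of the paper, $k$ has characteristic zero.
Fix $d\geq1$, and let $U$ be the space of polynomials in $k[t_1,\dots,t_s]$ of degree at most $d$.
For $0\neq f\in U$, we define a twist $L_f$ as follows:
\begin{itemize}
\item $\sigma_i$ is the substitution $t_i\mapsto t_i+1$;
\item $\pi:U\to U/kf$ is the projection;
\item $\pi':U\to k$ is the evaluation at the origin.
\end{itemize}
Put $\Lambda_f:=\Lambda_{L_f}$.
Among the relations (\ref{relations}), only $\varepsilon_{c_0}(f)\lambda=0$ depends on $f$.

Let $\Gamma_{s,d}$ be the algebra of the twist with the same $U$ and $\pi'$, with all $\sigma_i=1$, and with $\pi$ the projection modulo the constants.
It has the same quiver and dimension as every $\Lambda_f$.

\begin{theorem}\label{diophantine}
The poset $\sttilt\Lambda_f$ determines the set $\{n\in\N^s\mid f(n)=0\}$ up to the reflection $n\mapsto n^*$.
Moreover, the following are equivalent:
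\begin{enumerate}[(a)]
\item $\sttilt\Lambda_f\simeq\sttilt\Gamma_{s,d}$;
\item the two-term presilting complexes of $\Lambda_f$ and $\Gamma_{s,d}$ have the same g-vectors;
\item $f$ has no zero in $\N^s$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $L_f$ we have $\Phi_n(z)=(z+kf,\,z(n))$.
This is a map between spaces of the same dimension, and it is injective if and only if $f(n)\neq0$.
So $Z(L_f)$ is the set of zeros of $f$ in $\N^s$.
The twist defining $\Gamma_{s,d}$ has the same type, and its degeneracy set is empty.

The first assertion and (a)$\Rightarrow$(c) now follow from Theorem \ref{recover}.
Proposition \ref{gvec} gives (b)$\Rightarrow$(c), and Theorem \ref{same} shows that (c) implies both (a) and (b).
\end{proof}

We use Matiyasevich's theorem \cite{Ma} in its form with nine unknowns, for which a full proof is given in \cite{Jo}:
for every recursively enumerable set $R\subseteq\N$ there is $F\in\Z[t_0,t_1,\dots,t_9]$ such that $m\in R$ if and only if $F(m,t_1,\dots,t_9)$ has a zero in $\N^9$.

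\begin{corollary}\label{undecidable}
There is $d\geq1$ such that, for $\Gamma:=\Gamma_{9,d}$, no algorithm decides whether $\sttilt\Lambda_f\simeq\sttilt\Gamma$ for a given nonzero $f\in\Z[t_1,\dots,t_9]$ of degree at most $d$.
The algebra $\Gamma$ has $30$ simple modules and satisfies $\Rad^4\Gamma=0$.
\end{corollary}
\begin{proof}
Choose $R$ recursively enumerable but not recursive, and let $d$ be the degree of $F$.
Given $m$, put $f:=F(m,t_1,\dots,t_9)$.
If $f=0$, then $m\in R$.
Otherwise, by Theorem \ref{diophantine}, we have $m\notin R$ if and only if $\sttilt\Lambda_f\simeq\sttilt\Gamma$.
So an algorithm as in the statement would decide $R$.
\end{proof}

With respect to the monomial basis of $U$, the relations (\ref{relations}) of these algebras have integer coefficients and are computable from $f$.
This proves the first two parts of the Main Theorem.

We return to the setting of Happel and Unger.
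Let $\tilt\Lambda$ be the subposet of $\sttilt\Lambda$ formed by the tilting modules of projective dimension at most one, and put
\[\widetilde\Lambda:=\begin{pmatrix}\Lambda&\Hom_k(\Lambda,k)\\0&\Lambda\end{pmatrix}.\]

\begin{corollary}\label{tilting}
For $\Gamma$ and $f$ as in Corollary \ref{undecidable}, no algorithm decides whether $\tilt\widetilde{\Lambda_f}\simeq\tilt\widetilde\Gamma$.
\end{corollary}
\begin{proof}
It suffices to show $\tilt\widetilde\Lambda\simeq\sttilt\Lambda$ for every $\Lambda$.
This is a case of a result of Iyama and Zhang \cite{IZ}, and we recall the argument.
Let $e$ be the upper left idempotent.
The module $e\widetilde\Lambda$ is projective, injective and faithful.
Tilting modules are exactly the faithful support $\tau$-tilting modules \cite[Proposition 2.2]{AIR}, and each of them has all indecomposable projective-injective modules as summands.
So $\tilt\widetilde\Lambda$ consists of the support $\tau$-tilting modules having $e\widetilde\Lambda$ as a summand.
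By $\tau$-tilting reduction \cite{Ja}, this poset is isomorphic to $\sttilt(\widetilde\Lambda/(e))=\sttilt\Lambda$.
\end{proof}

\begin{remark}
In characteristic $p$, the value $f(n)$ depends only on $n$ modulo $p$, and our argument gives no undecidability result.
We also make no claim about the isomorphism problem for the Hasse quivers, or about the question in \cite{AK} of when $\sttilt\Lambda$ is a lattice.
\end{remark}

We close with the smallest case of the construction.

\begin{example}
Let $s=d=1$ and $f=t-q$ with $q\in k$.
The algebra $\Lambda_{t-q}$ has six vertices and dimension $36$.
It has two loops $\varepsilon=\varepsilon(1)$ and $\varepsilon'=\varepsilon(t)$ at each of $c_0,c_1,a_1,b_1$.
The relations involving a loop and one of $\alpha_1,\lambda,\mu$ are
\[\varepsilon\alpha_1=\alpha_1\varepsilon,\qquad\varepsilon'\alpha_1=\alpha_1(\varepsilon'+\varepsilon),\qquad\varepsilon'\lambda=q\,\varepsilon\lambda,\qquad\varepsilon'\mu=0.\]
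By Theorem \ref{diophantine}, all $\Lambda_{t-q}$ with $q\notin\N$ share the support $\tau$-tilting poset of $\Gamma_{1,1}$.
The posets for $q=0,1,2,\dots$ differ from this one and from each other.
The set $k\setminus\N$ is not constructible.
So, already for $\Gamma_{1,1}$, the algebras sharing its poset cannot be described by finitely many polynomial equations and inequations in their structure constants.
\end{example}

\begin{thebibliography}{BHHKP}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem[AK]{AK} T. Aihara and R. Kase, \emph{Algebras sharing the same support $\tau$-tilting poset with tree quiver algebras}, Q. J. Math. 69 (2018); arXiv:1609.01880.

\bibitem[As]{As} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. IMRN 2020, no. 16, 4993--5054.

\bibitem[BHHKP]{BHHKP} P. Bell, V. Halava, T. Harju, J. Karhum\"aki and I. Potapov, \emph{Matrix equations and Hilbert's tenth problem}, Internat. J. Algebra Comput. 18 (2008), 1231--1241.

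\bibitem[BST]{BST} T. Br\"ustle, D. Smith and H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019), 106746.

\bibitem[BR]{BR} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN 2019, no. 3, 852--892.

\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten and H. Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.

\bibitem[EJR]{EJR} F. Eisele, G. Janssens and T. Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. 290 (2018), 1377--1413.

\bibitem[HU]{HU} D. Happel and L. Unger, \emph{Reconstruction of path algebras from their posets of tilting modules}, Trans. Amer. Math. Soc. 361 (2009), 3633--3660.

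\bibitem[HLZ]{HLZ} J. Hu, Y.-Z. Liu and T. Zhao, \emph{Support $\tau$-tilting posets and Hochschild reconstruction for matrix centralizer algebras}, arXiv:2608.15460.

\bibitem[IZ]{IZ} O. Iyama and X. Zhang, \emph{Tilting modules over Auslander--Gorenstein algebras}, Pacific J. Math. 298 (2019), 399--416.

\bibitem[Ja]{Ja} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. IMRN 2015, no. 16, 7190--7237.

\bibitem[Jo]{Jo} J. P. Jones, \emph{Universal Diophantine equation}, J. Symbolic Logic 47 (1982), 549--571.

\bibitem[K1]{K1} R. Kase, \emph{Weak orders on symmetric groups and posets of support $\tau$-tilting modules}, arXiv:1605.05062.

\bibitem[K2]{K2} R. Kase, \emph{From support $\tau$-tilting posets to algebras}, arXiv:1709.05049.

\bibitem[Ma]{Ma} Yu. V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[P]{P} M. Prest, \emph{Model theory and modules}, London Math. Soc. Lecture Note Ser. 130, Cambridge University Press, 1988.

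\bibitem[Y]{Y} T. Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. 23 (2018), 35--47.

\end{thebibliography}
\end{document}
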